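\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Repeated summands and the convexification\\ of Minkowski averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a set $A\subset\R^n$, let $A(k)$ be the set of averages of $k$ points of $A$. Fradelizi, Madiman, Marsiglietti and Zvavitch proved that Schneider's non-convexity index $c$ satisfies
\[
c(A(k))\le \frac{k-1}{k}\,c(A(k-1)).
\]
We show that this inequality is a special case of a qualitative fact with a three-line proof: a convex Minkowski sum stays convex when one of its summands is repeated. The argument uses neither of the two identities for convex hulls on which the published proof rests, and it needs no compactness. It applies unchanged when the convex hull in the definition of $c$ is replaced by an arbitrary set. We also shorten the verification of the same authors' example in which the volume of $A(k)$ is not monotone.
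\end{abstract}

\section{Introduction}

The Minkowski sum $A+B=\{a+b: a\in A,\ b\in B\}$ of two subsets of $\R^n$ tends to be closer to convex than its summands. The effect is clearest when a set is added to itself many times. Write
\[
A[k]=\underbrace{A+\cdots+A}_{k\ \mathrm{times}},\qquad A(k)=\frac1k\,A[k]\qquad(k\ge1),
\]
and put $A[0]=\{0\}$. For compact $A$, the averages $A(k)$ tend to the convex hull $\conv(A)$ in the Hausdorff metric. This goes back to Shapley, Folkman and Starr \cite{Sta69} and to Emerson and Greenleaf \cite{EG69}.

Whether the approach to convexity is monotone depends on how it is measured. Bobkov, Madiman and Wang \cite{BMW11} conjectured that the volume of $A(k)$ never decreases. Fradelizi, Madiman, Marsiglietti and Zvavitch \cite{FMMZ16,FMMZ18} disproved this for $n\ge12$. They also showed that monotonicity does hold, in a strong form and in every dimension, for the index
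\begin{equation}\label{eq:c}
c(A)=\inf\{\lambda\ge0: A+\lambda\,\conv(A)\text{ is convex}\}
\end{equation}
of Schneider \cite{Sch75}: the sequence $k\,c(A(k))$ is non-increasing. This is Theorem~5.3 of \cite{FMMZ18}, which that paper singles out as its main positive result. Our purpose is to give a simpler proof of it.

The only earlier proof that we know of is the one printed in both \cite{FMMZ16} and \cite{FMMZ18}. It takes $\lambda=c(A(k-1))$ and identifies $A(k)+\frac{k-1}{k}\lambda\,\conv(A)$ as a dilate of $\conv(A)$ through a chain of five relations between sets. It needs the infimum in \eqref{eq:c} to be attained. It also needs the identities
\begin{equation}\label{eq:identities}
\begin{aligned}
\conv(X+Y)&=\conv(X)+\conv(Y),\\
(s+t)\,\conv(X)&=s\,\conv(X)+t\,\conv(X)\qquad(s,t\ge0),
\end{aligned}
\end{equation}
which are described in \cite{FMMZ16} as crucial to the argument. Later work on the index includes Meyer's papers on its fractional subadditivity \cite{Mey24} and on convexification by other convex sets \cite{Mey26}.

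In Section~\ref{sec:c} we prove the theorem from the definition of the convex hull and the convexity of a sum of two convex sets. The point is that the multiple of $\conv(A)$ in \eqref{eq:c} need not be manipulated at all. It can be absorbed, along with all but one of the copies of $A$, into a set $B$ about which nothing is assumed. What is left is the implication
\[
A+B\ \text{is convex}\quad\Longrightarrow\quad A+A+B\ \text{is convex}.
\]
This implication is not new: it is a case of a remark made after Theorem~5.1 of \cite{FMMZ18}. Our contribution is the reduction to it, together with a direct proof.

Section~\ref{sec:vol} treats the main negative result of \cite{FMMZ18}, with the same range of dimensions. There we keep the original example and only shorten its verification. Section~\ref{sec:disc} compares the old and new arguments. All sets are assumed nonempty.

\section{The behavior of Schneider's index}\label{sec:c}

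Throughout this section the sets are arbitrary; they need not be closed or bounded.

\subsection{Repeating a summand}

\begin{lem}\label{lem:repeat}
Let $A,B\subset\R^n$. If $A+B$ is convex, then so is $A+A+B$.
\end{lem}

\begin{proof}
For each $b\in B$, the convex set $A+B-b$ contains $A$, so it contains $\conv(A)$. Thus $\conv(A)+B\subset A+B$, and since $A\subset\conv(A)$,
\begin{equation}\label{eq:absorb}
A+B=\conv(A)+B.
\end{equation}
Adding $A$ gives $A+A+B=\conv(A)+(A+B)$, a sum of two convex sets.
\end{proof}

\subsection{Strong monotonicity along Minkowski averages}

The main theorem follows by choosing $B$.

\begin{thm}[{\cite[Theorem 5.3]{FMMZ18}}]\label{thm:main}
For every set $A\subset\R^n$ and every integer $k\ge2$,
\[
c(A(k))\le\frac{k-1}{k}\,c(A(k-1)).
\]
\end{thm}

\begin{proof}
Put $K=\conv(A)$. For $j\ge1$ we have $A\subset A(j)\subset K$, so $A(j)$ has convex hull $K$. Dilating by $j$ in \eqref{eq:c} therefore gives
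\begin{equation}\label{eq:scaled}
j\,c(A(j))=\inf\{t\ge0: A[j]+tK\text{ is convex}\}.
\end{equation}
If $A[k-1]+tK$ is convex, then so is $A[k]+tK$, by Lemma~\ref{lem:repeat} with $B=A[k-2]+tK$. Hence $k\,c(A(k))\le(k-1)\,c(A(k-1))$.
\end{proof}

\begin{rem}\label{rem:main}
\leavevmode
\begin{enumerate}
\item Iteration gives the rate $c(A(k))\le c(A)/k$ of \cite[Theorem 5.5]{FMMZ18}. As noted there, $c(A(k))=1/k$ for $A=\{0,1\}$, so the factor $\frac{k-1}{k}$ is sharp.

\item After \eqref{eq:scaled}, the proof uses no property of $K$. For any set $L\subset\R^n$, define
\[
c^{(L)}(A)=\inf\{\lambda>0: A+\lambda L\text{ is convex}\}\in[0,\infty].
\]
Meyer \cite{Mey26} studies this quantity for compact $A$ and compact convex $L$. Since $j\,c^{(L)}(A(j))=\inf\{t>0:A[j]+tL\text{ is convex}\}$, the choice $B=A[k-2]+tL$ proves
\[
c^{(L)}(A(k))\le\frac{k-1}{k}\,c^{(L)}(A(k-1))
\]
for all $A$ and $L$. The dimension plays no role either, so $\R^n$ may be replaced by any real vector space.

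\item Theorem~\ref{thm:main} is stated in \cite{FMMZ18} for arbitrary sets, and for these the infimum in \eqref{eq:c} need not be attained. For example, $A=\mathbb{Q}\cap[0,1]$ is not convex, but $c(A)=0$. In this generality the published proof needs an extra, routine, limiting step. The proof above compares two sets of admissible values of $t$, so the question does not arise.
\end{enumerate}
\end{rem}

\subsection{Sums of different sets}

The companion inequality for three sets is proved in \cite{FMMZ18} by a separate chain of inclusions. It too follows from \eqref{eq:absorb}. Several convex hulls now occur, so here, and only here, we use the standard identities \eqref{eq:identities}, valid for all $X,Y\subset\R^n$ (see \cite[Section 1.1]{Sch14}).

\begin{thm}[{\cite[Theorem 5.1]{FMMZ18}}]\label{thm:three}
For all sets $A,B,C\subset\R^n$,
\[
c(A+B+C)\le\max\{c(A+B),\,c(B+C)\}.
\]
\end{thm}

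\begin{proof}
Write $X^\lambda=X+\lambda\,\conv(X)$. By \eqref{eq:identities}, we have $(X+Y)^\lambda=X^\lambda+Y^\lambda$, and $X^\lambda=X^\mu+(\lambda-\mu)\conv(X)$ for $0\le\mu\le\lambda$. The second relation shows that $X^\lambda$ is convex whenever $\lambda>c(X)$.

Let $\lambda>\max\{c(A+B),c(B+C)\}$. Then $A^\lambda+B^\lambda$ and $B^\lambda+C^\lambda$ are convex. Applying \eqref{eq:absorb} to the first of these sums, we find that
\[
(A+B+C)^\lambda=\conv(A^\lambda)+(B^\lambda+C^\lambda)
\]
is convex. Thus $c(A+B+C)\le\lambda$ for every such $\lambda$.
\end{proof}

\section{The behavior of volume}\label{sec:vol}

We turn to the Lebesgue measure $\vol_n$ of the averages. For $k\ge2$, let $n_k=kd$, where $d$ is the least positive integer with
\begin{equation}\label{eq:threshold}
k\,2^d<\Big(1+\frac1k\Big)^{kd}.
\end{equation}
Since $(1+1/k)^k>2$, such an integer exists, and \eqref{eq:threshold} persists for all larger $d$. Taking logarithms shows that $n_k$ is the least multiple of $k$ exceeding
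\[
\frac{\log k}{\log(1+1/k)-(\log 2)/k},
\]
which is the threshold in \cite{FMMZ18}. We have $n_2=12$, because $(9/8)^5<2<(9/8)^6$.

\begin{thm}[{\cite[Theorem 3.4]{FMMZ18}}]\label{thm:counter}
If $k\ge2$ and $n\ge n_k$, then some compact set $A\subset\R^n$ satisfies $\vol_n(A(k+1))<\vol_n(A(k))$.
\end{thm}

\begin{proof}
Write $n=kd+r$ with $0\le r<k$. Then $kd\ge n_k$, so \eqref{eq:threshold} holds. Split the coordinates into $k$ blocks, $r$ of size $d+1$ and the others of size $d$. Let $Q=[0,1]^n$, let $Q_i$ consist of the points of $Q$ that vanish outside the $i$-th block, and put $A=Q_1\cup\dots\cup Q_k$. Then $Q\subset A[k]$, so $\vol_n(A(k))\ge k^{-n}$.

Suppose that a sum of $k+1$ points of $A$ has no zero coordinate. Then it includes a nonzero summand from each $Q_i$, and these $k$ distinct summands add up to a point of $Q$. So, apart from a null set, $A[k+1]$ is covered by the $k$ boxes $Q+Q_i$. By Bernoulli's inequality and \eqref{eq:threshold}, their total volume is
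\[
(k+r)\,2^d=\Big(1+\frac rk\Big)k\,2^d<\Big(1+\frac1k\Big)^{n}.
\]
Dividing by $(k+1)^n$ gives $\vol_n(A(k+1))<k^{-n}$.
\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The use of convex sets in complementary subspaces is due to the authors of \cite{FMMZ16,FMMZ18}, who acknowledge the help of F.~Nazarov. For $k=2$, blocks of unequal size already appear in \cite{FMMZ16}. Compared with \cite{FMMZ18}, the proof above avoids the explicit decomposition of the sumsets and the separate product construction for $n>n_k$.

\item The volume of $A(k)$ is monotone for compact sets when $n=1$ \cite{FMMZ16}, and for compact star-shaped sets when $n=2,3$ \cite{FLZ22}. For general compact sets, the range $2\le n\le11$ is listed as open in \cite{FMMSZ26}, and we do not settle it.
\end{enumerate}
\end{rem}

\section{Discussion}\label{sec:disc}

The published proof of Theorem~\ref{thm:main} is already short, and it shares one step with ours: a convex hull is moved from one copy of $A$ to another. That idea belongs to \cite{FMMZ16,FMMZ18}. Likewise, \eqref{eq:absorb} is used for convex $B$ in \cite[Remark 2.2]{FMMZ18} and in \cite{Mey26}, where it is derived from \eqref{eq:identities}.

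The simplification is that this one step is the whole proof. The earlier argument establishes that a set is convex by computing it, and the computation is what calls for \eqref{eq:identities} and for tracking the coefficients of $\conv(A)$. We only exhibit the set as a sum of two convex sets. This removes both identities and the chain of inclusions, and it lets an arbitrary set take the place of $\conv(A)$. Comparing admissible values of $t$ removes the need for the infimum to be attained. The factor $\frac{k-1}{k}$ then comes purely from normalization: any set whose addition makes $A[k-1]$ convex does the same for $A[k]$.

For Theorem~\ref{thm:counter} we claim less. We have not found a simpler example, and the gain there is limited to the verification.

\end{document}
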